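\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\ka{\kappa}
\def\ii{\mathrm{i}}
\def\bm{\mathbf{m}}
\def\bk{\mathbf{k}}
\def\bj{\mathbf{j}}
\def\bl{\mathbf{l}}
\def\CD{\mathcal{D}}
\def\CE{\mathcal{E}}
\def\CL{\mathcal{L}}
\def\CM{\mathcal{M}}
\def\CS{\mathcal{S}}
\def\CV{\mathcal{V}}
\def\CW{\mathcal{W}}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Simultaneous best approximation on a simplex]
{Simultaneous best approximation and orthogonality in Sobolev spaces on a simplex}
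\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study polynomial approximation in Sobolev spaces on a simplex of any dimension. In the first part we
construct one linear projection onto the polynomials of degree at most $n$ that commutes with partial
derivatives and approximates every derivative of a function, in $L^2$ with every Jacobi weight, within a constant
multiple of the error of best approximation to that derivative. It is a Gaussian average of Jacobi partial sums
with complex parameters. The second part concerns orthogonal expansions. We extend Xu's estimates for
$W_2^1$ and $W_2^2$ on the triangle to all orders and all dimensions, and we show that the partial sums of
an orthogonal expansion can never approximate as well as the projection of the first part.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with polynomials that approximate a function and its derivatives at the same time on a
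simplex in $\RR^d$.

\subsection{Background}
The model for our problem is an estimate in one variable. If $f \in W_2^s[0,1]$ and $n \ge s \ge 1$, there is a
polynomial $p_n$ of degree at most $n$ such that
\begin{equation}\label{eq:1d}
  \|f^{(k)} - p_n^{(k)}\| \le c\, n^{k-s} E_{n-s}(f^{(s)}), \qquad 0 \le k \le s,
\end{equation}
where the norm and the error $E_n$ of best approximation are those of $L^2[0,1]$. One can take for $p_n$ a
partial sum of the expansion in the Jacobi polynomials with both parameters equal to $-s$, which are orthogonal
for an inner product containing derivatives \cite[Section 3]{X17}. The Legendre partial sum is no substitute,
since it loses half an order in $W_2^1$ \cite{CQ}.

Xu \cite{X17} set out to find the analogue of \eqref{eq:1d} on the triangle. To describe his result we fix some
notation. Let $d \ge 1$ and
$$
  \triangle := \{x \in \RR^d: x_0, x_1,\ldots,x_d \ge 0\}, \qquad x_0 := 1-x_1-\cdots-x_d .
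$$
For $\g = (\g_0,\ldots,\g_d)$ put $\varpi_\g := x_0^{\g_0}\cdots x_d^{\g_d}$. Inequalities between vectors and the
positive part $(\cdot)_+$ are understood componentwise, and a scalar in place of a vector stands for the constant
vector. Let $\Pi$ be the space of polynomials and $\Pi_n$ the subspace of total degree at most $n$, with
$\Pi_n = \{0\}$ for $n<0$. For $\g > -1$, let $\la\cdot,\cdot\ra_\g$ and $\|\cdot\|_\g$ be the inner product and the
norm of $L^2(\varpi_\g)$ on $\triangle$, let $\|\cdot\| := \|\cdot\|_0$, and let
$$
   E_n(f)_\g := \inf_{p \in \Pi_n}\|f-p\|_\g, \qquad
   \|f\|_{W_2^k}^2 := \sum_{|\a| \le k}\|\partial^\a f\|^2 .
$$
With $\partial_0 := 0$, the operators $\partial_{i,j} := \partial_i - \partial_j$, $0 \le j < i \le d$, are the derivatives
along the edges of $\triangle$. For a family $\bm = (m_{i,j})$ of nonnegative integers, define
$$
  \partial^\bm := \prod_{j<i} \partial_{i,j}^{m_{i,j}}, \qquad |\bm| := \sum_{j<i} m_{i,j}, \qquad
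  \wh\bm := \sum_{j<i} m_{i,j}(e_i+e_j),
$$
where $e_0,\ldots,e_d$ is the standard basis of $\RR^{d+1}$. Every ordinary derivative $\partial^\a$ is of this form.
Derivatives are taken in the weak sense in the interior of $\triangle$.

For $d=2$ and $s \in \{1,2\}$, Xu constructed Sobolev orthogonal expansions whose partial sums $S_n^{-s}$
commute with derivatives, and he proved that, for integers $\rho \ge s$ and $n \ge 2\rho$,
\begin{equation}\label{eq:Xu}
  \|f - S_n^{-s} f\|_{W_2^s} \le c\, n^{s-2\rho} \sum_{|\bm| = 2\rho,\ \wh\bm \ge \rho}
     E_{n-2\rho}(\partial^\bm f)_{\wh\bm - \rho},
\end{equation}
along with the matching estimates in the lower norms \cite[Section 1.2]{X17}. He left the case $s \ge 3$ open.
There is a second gap between \eqref{eq:Xu} and \eqref{eq:1d}: the former asks for $2s$ derivatives, the latter
only for $s$.

Among related results, the case $s=1$ with zero boundary values goes back to \cite{LS}, and Sobolev
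orthogonality on the simplex with parameters $-1$ to \cite{AX}. Jackson inequalities in a single weighted norm
are proved in \cite{BS, FKX}. Simultaneous approximation is studied on the interval with a Jacobi weight in
\cite{X18} and on the ball in \cite{LX, F}. Commuting interpolation operators for the first order Sobolev spaces
of the de Rham complex on triangles and tetrahedra are analyzed in \cite{MR}. We know of no earlier work that
settles \eqref{eq:Xu} for $s\ge 3$, nor of an operator with the property in Theorem \ref{thm:main} below, even
for $d=1$.

\subsection{Main results}
Let $\CL$ be the union of the spaces $L^2(\varpi_\g)$, $\g > -1$. Throughout, $c$ is a positive constant that does
not depend on $n$ or $f$. Our main theorem says that one operator is nearly best for all derivatives and all weights.

\begin{thm}\label{thm:main}
There are linear projections $\CS_n$ of $\CL$ onto $\Pi_n$, $n \ge 0$, with the following property. For every $\bm$,
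every $\g > -1$, and every $f \in \CL$ with $\partial^\bm f \in L^2(\varpi_\g)$,
\begin{equation}\label{eq:main}
  E_{n-|\bm|}(\partial^\bm f)_\g \le \|\partial^\bm f - \partial^\bm \CS_n f\|_\g \le c\, E_{n-|\bm|}(\partial^\bm f)_\g,
\end{equation}
where $c$ depends only on $d$, $\bm$ and $\g$. Moreover,
$\partial^\bm \CS_n f = \CS_{n-|\bm|}^{\wh\bm}\partial^\bm f$, where $\CS_{n-|\bm|}^{\wh\bm}$ is a projection onto
$\Pi_{n-|\bm|}$.
\end{thm}

The lower bound in \eqref{eq:main} holds for any element of $\Pi_n$ in place of $\CS_n f$. The theorem therefore gives
the best possible order for each individual function and each of its derivatives. In particular, the $\CS_n$ are
uniformly bounded on $W_2^k$ for every $k \ge 0$. To compare with \eqref{eq:1d} and \eqref{eq:Xu} we introduce a scale
of spaces.

\begin{defn}
For integers $0 \le s \le r$, let $\CW^{r,s}$ consist of the $f \in L^2$ such that
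$\partial^\bm f \in L^2(\varpi_{(\wh\bm-s)_+})$ whenever $|\bm| = r$, with its natural norm, and let
$$
   \CE_n^{r,s}(f) := \sum_{|\bm| = r} E_{n-r}(\partial^\bm f)_{(\wh\bm - s)_+}.
$$
\end{defn}

Clearly $W_2^r \subset \CW^{r,s}$, and $\CE_n^{r,s} \le \CE_n^{r,s'}$ if $s \le s'$. For $r=s$ the weights disappear.

\begin{cor}\label{cor:main}
Let $0 \le k \le s \le r \le n$ and $r \ge 1$. Then $\CW^{r,s} \subset W_2^s$ and, for $f \in \CW^{r,s}$,
\begin{equation}\label{eq:cor}
   \|f - \CS_n f\|_{W_2^k} \le c\, n^{k-r} \CE_n^{r,s}(f).
\end{equation}
In particular, for $f \in W_2^s$ and $s \ge 1$,
\begin{equation}\label{eq:analog}
   \|f - \CS_n f\|_{W_2^k} \le c\, n^{k-s} \sum_{|\a| = s} E_{n-s}(\partial^\a f)_0, \qquad 0 \le k \le s.
\end{equation}
\end{cor}

The estimate \eqref{eq:analog} is the exact analogue of \eqref{eq:1d}. Our next theorem answers Xu's question for
his own operators. They are defined for all $s$ and $d$ in Section \ref{sect2}, where it is also shown that they
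commute with derivatives.

\begin{thm}\label{thm:Xu}
Let $s \ge 1$, $r \ge sd$ and $n \ge \max\{r, (d+1)s-d\}$. For $f \in \CW^{r,s}$,
\begin{equation}\label{eq:thmXu}
   \|f - S_n^{-s} f\|_{W_2^k} \le c\, n^{k-r}\CE_n^{r,s}(f), \qquad 0 \le k \le s.
\end{equation}
If $n \ge (d+1)s+r-1$, then $S_n^{-s} f$ is the $n$-th partial sum of the expansion of $f$ in the orthogonal
polynomials of the inner product
\begin{equation}\label{eq:ipd}
  \la f,g\ra_{r,s} := \sum_{|\bm| = r,\ \wh\bm \ge s} \la \partial^\bm f, \partial^\bm g\ra_{\wh\bm - s}
     + \sum_{|\a| < r} \la f, x^\a\ra_0 \la x^\a, g\ra_0 .
\end{equation}
\end{thm}

For $d=2$, the sum in \eqref{eq:Xu} is equivalent to $\CE_n^{2\rho,\rho}(f)$; see \eqref{eq:equiv}. Hence
\eqref{eq:thmXu} contains \eqref{eq:Xu}, extends it to all $s$ and to odd $r$, and raises the exponents of its weights by
$\rho-s$. On the triangle the condition $r \ge 2s$ cannot be relaxed for $S_n^{-s}$, by Proposition \ref{prop:sharp}.

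The last two theorems show how much of Theorem \ref{thm:main} is within reach of other orthogonal expansions.

\begin{thm}\label{thm:restr}
For each $s \ge 1$ there is an inner product on $W_2^s$, equivalent to the usual one, whose partial sum operators
satisfy \eqref{eq:cor} for all $0 \le k \le s \le r \le n$, and hence \eqref{eq:analog}.
\end{thm}

\begin{thm}\label{thm:no}
Let $Q_n$ be projections of $\Pi$ onto $\Pi_n$ with $Q_nQ_m = Q_n$ for $n \le m$. Then the $Q_n$ are not uniformly
bounded in both the $L^2$ norm and the $W_2^1$ norm. Consequently, there is no inner product whose partial sum
operators satisfy \eqref{eq:main} for $\g=0$ and $|\bm| \le 1$.
\end{thm}

We work in $L^2$ only. The inner product of Theorem \ref{thm:restr} is not local, and we claim no commuting
relations for it. For $d \ge 3$ we have not determined how $S_n^{-s}$ behaves when $sd-d/2 < r < sd$.

\subsection{Main steps in the proof}
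Let $S_n^\g$ be the orthogonal projection of $L^2(\varpi_\g)$ onto $\Pi_n$. Moving $\partial^\bm$ through $S_n^\g$
changes the parameter to $\g + \wh\bm$, so each derivative calls for a different parameter. We continue
$S_n^\ka$ analytically to complex $\ka$ and set
\begin{equation}\label{eq:Sn}
    \CS_n := \pi^{-(d+1)/2}\int_{\RR^{d+1}} e^{-\tau\cdot\tau} S_n^{\ii\tau}\, d\tau .
\end{equation}
By Cauchy's theorem, the integration can be moved to $\re\ka = \g$ for any $\g>-1$. Everything then rests on a
bound for $S_n^{\g+\ii\tau}$ on $L^2(\varpi_\g)$ that is uniform in $n$ and at most exponential in $\tau$. We prove
it by showing that the Jacobi polynomials with complex parameters form a Riesz basis.

Several ingredients have precedents. Estimating an analytic family of operators on vertical lines is the method of
Stein's interpolation theorem \cite{St1}, and imaginary shifts of the parameter appear in Kanjin's transplantation
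theorem for Laguerre series \cite{K}. That Jacobi connection matrices are entrywise products of Toeplitz and Hankel
matrices, up to diagonal factors, is used in \cite{TWO} for fast transforms. Theorem \ref{thm:restr} follows from
Corollary \ref{cor:main} by the Aubin--Nitsche duality argument. Theorem \ref{thm:no} uses the Hilbert space
case of an estimate for bases due to Gurarii and Gurarii \cite{GG} and James \cite{J}.

\subsection{Organization of the paper}
Section \ref{sect2} introduces the operators $S_n^\ka$ and Section \ref{sect3} estimates them. Theorem
\ref{thm:main} and its corollary are proved in Section \ref{sect4}, Theorem \ref{thm:Xu} in Section \ref{sect5}, and
Theorems \ref{thm:restr} and \ref{thm:no} in Section \ref{sect6}.

\section{Partial sum operators with complex parameters}\label{sect2}

For $\ka \in \CC^{d+1}$, let $\sigma(\ka) := \ka_0+\cdots+\ka_d + d$, $\lambda_m^\ka := m(m+\sigma(\ka))$, and
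$$
  \CD_\ka := B_\ka - \Theta(\Theta+\sigma(\ka)), \qquad
  B_\ka := \sum_{i=1}^d \left(x_i\partial_i^2 + (\ka_i+1)\partial_i\right), \qquad \Theta := \sum_{i=1}^d x_i\partial_i .
$$
We recall two classical facts for real $\g>-1$; see \cite[Section 5.3]{DX} and \cite{BS}. The orthogonal polynomials
of degree $m$ for $\varpi_\g$ satisfy $\CD_\g P = -\lambda_m^\g P$, and
\begin{equation}\label{eq:dirichlet}
   -\la \CD_\g g, g\ra_\g = \sum_{j<i}\|\partial_{i,j} g\|_{\g+e_i+e_j}^2, \qquad g \in \Pi .
\end{equation}

Suppose that $m=0$ or $\re\sigma(\ka) > -m$. On homogeneous polynomials, $B_\ka$ lowers the degree by one and
$\Theta$ multiplies by the degree. Moreover, $\lambda_m^\ka - \lambda_{m-l}^\ka = l(2m-l+\sigma(\ka)) \ne 0$ for
$1 \le l \le m$. Comparing homogeneous parts, we see that the solutions $P \in \Pi_m$ of
$\CD_\ka P = -\lambda_m^\ka P$ are exactly the polynomials
\begin{equation}\label{eq:J}
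   J_\ka h := \sum_{l=0}^m \frac{(-1)^l B_\ka^l h}{l!\,(2m+\sigma(\ka)-l)_l},
\end{equation}
where $h$ is homogeneous of degree $m$ and $(a)_l = a(a+1)\cdots(a+l-1)$. We denote the space of these solutions by
$\CV_m^\ka$, and put $\CV_m^\ka = \{0\}$ for $m<0$. For real $\ka>-1$ it is the space of orthogonal polynomials of
degree $m$.

\begin{defn}
For $n \ge 0$ and $\re\sigma(\ka) > -n-1$, let $S_n^\ka$ be the projection of $\Pi$ onto $\Pi_n$ along
$\bigoplus_{m>n}\CV_m^\ka$. For $n<0$, let $S_n^\ka := 0$.
\end{defn}

One computes $S_n^\ka f$ by subtracting $J_\ka h$ from $f$, where $h$ is the leading homogeneous part of $f$, and
repeating until the degree is at most $n$. So the coefficients of $S_n^\ka f$ are polynomials in $\ka$ divided by
products of factors $\sigma(\ka)+j$ with $j \ge n+1$. In particular, for fixed $n$ and $f$, they are holomorphic in $\ka$
and grow at most polynomially when $\re\ka$ stays in a compact subset of the domain. The operator
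$S_n^{-s} = S_n^{(-s,\ldots,-s)}$ is defined for $n \ge (d+1)s-d$.

\begin{rem}
For $d=2$, $s\in\{1,2\}$ and $n \ge 3s-2$, this is the operator of \cite{X17}. The orthogonal polynomials of degree
$m > 3s-2$ used there span the same space as
$$
  (x_1+x_2)^k\, Y_k\Big(\frac{x_2-x_1}{x_1+x_2}\Big) P_{m-k}^{(2k-2s+1,-s)}(1-2x_1-2x_2), \qquad 0 \le k \le m,
$$
where, by \cite[Section 2]{X17}, $Y_k = P_k^{(-s,-s)}$ for $k<s$ and $Y_k(u) = (1-u)^sP_{k-s}^{(s,-s)}(u)$ for $k \ge s$.
In both cases $Y_k$ solves the Jacobi differential equation of degree $k$ with parameters $(-s,-s)$. Separation of
variables shows that these $m+1$ polynomials lie in $\CV_m^{-s}$, so they span it.
\end{rem}

For real parameters on the triangle, the next proposition is in \cite[Section 4]{X17}.

\begin{prop}\label{prop:comm}
Whenever the left hand sides are defined,
\begin{equation}\label{eq:comm}
  \partial^\bm \CV_m^\ka \subset \CV_{m-|\bm|}^{\ka+\wh\bm}, \qquad
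  \partial^\bm S_n^\ka = S_{n-|\bm|}^{\ka+\wh\bm}\,\partial^\bm .
\end{equation}
\end{prop}

\begin{proof}
It is enough to treat $\partial^\bm = \partial_{i,j}$. Let $\ka > -1$ be real and $\ka' = \ka+e_i+e_j$. The weight
$\varpi_{\ka'}$ vanishes at both ends of the chords in the direction of $\partial_{i,j}$. For $q \in \Pi_{m-2}$ we have
$\partial_{i,j}(q\varpi_{\ka'}) = \widetilde q\,\varpi_\ka$ with $\widetilde q \in \Pi_{m-1}$. Integration by parts shows that
$\partial_{i,j}J_\ka h$ is orthogonal to $\Pi_{m-2}$ for $\varpi_{\ka'}$. Hence
$\partial_{i,j}J_\ka h = J_{\ka'}\partial_{i,j}h$. Both sides are rational in $\ka$, so the identity holds whenever
$\re\sigma(\ka) > -m$. This is the first relation, and the second follows from it.
\end{proof}

\begin{lem}\label{lem:quasi}
If $\nu \in \NN_0^{d+1}$ and $m > |\nu|$, then $\CV_m^{-\nu}$ is orthogonal to $\Pi_{m-|\nu|-1}$ in the unweighted $L^2$.
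\end{lem}

\begin{proof}
Fix a homogeneous $h$ of degree $m$ and $q \in \Pi_{m-|\nu|-1}$. The function
$\ka \mapsto \int_\triangle (J_\ka h)\, q\, \varpi_{\ka+\nu}\,dx$ is holomorphic on the convex open set where
$\re\ka+\nu>-1$ and $\re\sigma(\ka)>-m$. It vanishes for real $\ka>-1$, since $q\varpi_\nu \in \Pi_{m-1}$. So it also
vanishes at $\ka=-\nu$.
\end{proof}

We also need a Jackson inequality (cf.\ \cite{BS} and \cite[Section 11]{X17}) and a density lemma.

\begin{lem}\label{lem:Jackson}
For $\g \ge 0$, $0 \le l \le n$ and $g \in \Pi$,
$$
   E_n(g)_\g \le c\,(n+1)^{-l}\sum_{|\bj| = l} E_{n-l}(\partial^\bj g)_{\g+\wh\bj}.
$$
\end{lem}

\begin{proof}
Apply \eqref{eq:dirichlet} to $g - S_n^\g g$ and use \eqref{eq:comm}. This gives
$$
   (n+1)^2E_n(g)_\g^2 \le \lambda_{n+1}^\g E_n(g)_\g^2 \le \sum_{j<i}E_{n-1}(\partial_{i,j}g)_{\g+e_i+e_j}^2,
$$
and we iterate.
\end{proof}

\begin{lem}\label{lem:dense}
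Suppose that $\partial^\bm f \in L^2(\varpi_{\g(\bm)})$, with $\g(\bm) \ge 0$, for all $\bm$ in a finite set containing $0$.
Then there are polynomials $f_j$ with $\|\partial^\bm(f-f_j)\|_{\g(\bm)} \to 0$ for all these $\bm$.
\end{lem}

\begin{proof}
Let $x^*$ be the barycenter and $A_tx = tx+(1-t)x^*$, $\frac12 \le t<1$. For $\g \ge 0$ we have
$\varpi_\g(x) \le c\,\varpi_\g(A_tx)$ on $\triangle$. So the maps $g \mapsto g\circ A_t$ are uniformly bounded on
$L^2(\varpi_\g)$, and they tend strongly to the identity as $t \to 1$. We may therefore replace $f$ by $f\circ A_t$, whose
derivatives in question are square integrable in a neighborhood of $\triangle$. Now mollify, and approximate the
resulting smooth function, together with its derivatives, uniformly by polynomials.
\end{proof}

\section{Jacobi polynomials with complex parameters}\label{sect3}

\subsection{One variable}
Let $0<\delta\le1$ and $T \ge 0$. In this subsection $a,b \ge \delta-1$ are real, and $\a,\b$ are complex numbers with
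real parts $a,b$ and imaginary parts in $[-T,T]$. We write $A \lesssim B$ if $A \le Ce^{CT}B$ with $C$ depending only on
$\delta$, and $A \asymp B$ if $A \lesssim B \lesssim A$. It is essential that $C$ does not depend on $a$ and $b$. Put
$$
  p_n^{\a,\b}(t) := h_n^{-1/2}P_n^{(\a,\b)}(1-2t), \qquad
  h_n := \frac{\Gamma(n+a+1)\Gamma(n+b+1)}{(2n+a+b+1)\Gamma(n+a+b+1)\,n!},
$$
where the denominator of $h_0$ is read as $\Gamma(a+b+2)$. The polynomial $p_n^{\a,\b}$ has degree exactly $n$, and
the $p_n^{a,b}$ are orthonormal for $t^a(1-t)^b$ on $[0,1]$.

\begin{prop}\label{prop:1d}
For every finite sequence $(\xi_n)$ of complex numbers,
$$
   \int_0^1\Big|\sum_n \xi_n p_n^{\a,\b}(t)\Big|^2 t^a(1-t)^b\,dt \asymp \sum_n|\xi_n|^2 .
$$
\end{prop}

The proof uses the following standard fact on entrywise products. If $K_{n,l} = \int\phi_n\psi_l$ with
$\phi_n,\psi_l$ in some $L^2$ space, then the operator norms on $\ell^2$ satisfy
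\begin{equation}\label{eq:schur}
   \|(K_{n,l}A_{n,l})\| \le \sup_n\|\phi_n\|_{L^2}\,\sup_l\|\psi_l\|_{L^2}\,\|(A_{n,l})\| .
\end{equation}
To see this, write the bilinear form of the left hand matrix as
$\int\sum_{n,l}A_{n,l}(\xi_n\phi_n)(\zeta_l\psi_l)$, bound the integrand by the norm of $(A_{n,l})$, and apply the
Cauchy--Schwarz inequality.

\begin{proof}[Proof of Proposition \ref{prop:1d}]
Let $\a'$ be a second number with real part $a$ and imaginary part in $[-T,T]$, and write
$p_n^{\a',\b} = \sum_{l \le n}M_{n,l}\,p_l^{\a,\b}$. We show that the matrix $M$ has norm $\lesssim 1$ on $\ell^2$.
This suffices. Exchanging $\a$ and $\a'$ gives the same bound for $M^{-1}$, and the identity
$p_n^{\a,\b}(1-t) = (-1)^np_n^{\b,\a}(t)$ gives the same bounds for a change of the second parameter. We can
then pass from $(\a,\b)$ to $(a,\b)$ and on to $(a,b)$.

\smallskip\noindent
\emph{Step 1: factorization.} The row $n=0$ of $M$ is $(1,0,0,\ldots)$, so let $n \ge 1$. Put $\mu = \a'-\a$, which is
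purely imaginary. The classical connection formula \cite[(18.18.14)]{NIST}, which extends analytically to our
parameters, states that
$$
   M_{n,l} = U_n\,V_l\,H_{n+l}\,\omega_{n-l}, \qquad \omega_j = \frac{(\mu)_j}{j!}, \quad
   H_m = \frac{\Gamma(m+\a'+\b+1)}{\Gamma(m+\a+\b+2)},
$$
$$
  U_n = \frac{\Gamma(n+\b+1)}{\Gamma(n+\a'+\b+1)\sqrt{h_n}}, \qquad
  V_l = \frac{(2l+\a+\b+1)\Gamma(l+\a+\b+1)\sqrt{h_l}}{\Gamma(l+\b+1)} .
$$
We set $\omega_j=0$ for $j<0$. For $x \ge \delta$ and real $y$,
$$
  1 \le \frac{\Gamma(x)^2}{|\Gamma(x+\ii y)|^2} = \prod_{k \ge 0}\Big(1+\frac{y^2}{(x+k)^2}\Big)
   \le \Big(1+\frac{y^2}{\delta^2}\Big)\frac{\sinh\pi y}{\pi y},
$$
so that $|\Gamma(x+\ii y)| \asymp \Gamma(x)$ if $|y| \le 2T$. Also
$$
   (2l+\a+\b+1)\Gamma(l+\a+\b+1) = \Gamma(l+\a+\b+2)\Big(1+\frac{l}{l+\a+\b+1}\Big),
$$
where the last fraction is read as $0$ for $l=0$ and is bounded in terms of $\delta$. With $N_n := n+a+b+2$, it follows
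that $h_n \asymp \Gamma(n+a+1)\Gamma(n+b+1)/(n!\,\Gamma(N_n))$ and that
\begin{equation}\label{eq:UV}
  |U_n| \lesssim \sqrt{N_n}\,\rho_n, \qquad |V_l| \lesssim \frac{\sqrt{N_l}}{\rho_l}, \qquad
  \rho_n^2 := \frac{N_n\, n!\,\Gamma(n+b+1)}{\Gamma(n+a+1)\Gamma(N_n)} .
\end{equation}

If $a \ge 0$, then $n+b+1 \le N_n-1$, and so
$$
   \frac{\rho_{n+1}^2}{\rho_n^2} = \frac{n+1}{n+a+1}\cdot\frac{(N_n+1)(n+b+1)}{N_n^2} \le 1 .
$$
If $a<0$, we use
\begin{equation}\label{eq:ratio}
   \Gamma(x+y)/\Gamma(x) \asymp x^y, \qquad x \ge \delta, \quad 0 \le y \le 2,
\end{equation}
to obtain $\rho_n^2 \asymp ((n+1)N_n)^{-a}$. In both cases,
$$
   \rho_n \asymp r_n\,((n+1)N_n)^{\theta/2}, \qquad \theta := \max\{0,-a\} \in [0,1-\delta],
$$
for a positive nonincreasing sequence $r_n$. After removing bounded diagonal factors by \eqref{eq:UV}, it remains to bound
the matrix with entries $K_{n,l}K'_{n,l}A_{n,l}$, $n \ge 1$, $l \ge 0$, where
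\begin{gather*}
  K_{n,l} = \frac{\min\{r_n,r_l\}^2}{r_nr_l}, \qquad K'_{n,l} = N_n^{\frac{1+\theta}2}N_l^{\frac{1-\theta}2}H_{n+l}, \\
  A_{n,l} = \Big(\frac{n+1}{l+1}\Big)^{\theta/2}\omega_{n-l}.
\end{gather*}
Here we have used that $K_{n,l} = r_n/r_l$ for $l \le n$.

\smallskip\noindent
\emph{Step 2: the factors $K$ and $K'$.} We have $K_{n,l} = \int_0^\infty\chi_n\chi_l$, where $\chi_n$ is $r_n^{-1}$ times
the indicator of $(0,r_n^2)$ and has norm one. By the beta integral,
$\Gamma(1-\mu)K'_{n,l} = \int_0^1\phi_n\psi_l$, where
\begin{align*}
  \phi_n(u) &= N_n^{\frac{1+\theta}2}\,u^{n-1+\frac{\a'+\b+1}2}(1-u)^{\frac\theta2-\mu}, \\
  \psi_l(u) &= N_l^{\frac{1-\theta}2}\,u^{l+\frac{\a'+\b+1}2}(1-u)^{-\frac\theta2}.
\end{align*}
The squares of their norms are
$$
   N_n^{1+\theta}B(2n+a+b,1+\theta) \quad\text{and}\quad N_l^{1-\theta}B(2l+a+b+2,1-\theta),
$$
where $B$ is the beta function. Both are $\lesssim 1$ by \eqref{eq:ratio}, because $1-\theta \ge \delta$, $2n+a+b \ge 2\delta$ and
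$N_n \le 2n+a+b+1$. Since $|\Gamma(1-\mu)| \asymp 1$, two applications of \eqref{eq:schur} reduce the problem to the
matrix $A$.

\smallskip\noindent
\emph{Step 3: the factor $A$.} The $\omega_j$ are the Taylor coefficients of $(1-z)^{-\mu}$, which is bounded by $e^{\pi T}$
in the unit disk. So the Toeplitz matrix $(\omega_{n-l})$ has norm at most $e^{\pi T}$. For $j \ge 1$,
$$
   |\omega_j| = \frac{|\mu|}{j}\prod_{k=1}^{j-1}\Big(1+\frac{|\mu|^2}{k^2}\Big)^{1/2} \lesssim \frac1j .
$$
If $l<n$ and $X = (n+1)/(l+1)$, then $X^{\theta/2}-1 \le X^{\theta/2}(1-X^{-1}) = X^{\theta/2}(n-l)/(n+1)$. Hence
$$
   |A_{n,l}-\omega_{n-l}| \lesssim (n+1)^{\frac\theta2-1}(l+1)^{-\frac\theta2}, \qquad l<n,
$$
and the difference vanishes for $l \ge n$. Since $\theta \le 1-\delta$, the Schur test with the vector $(n+1)^{-1/2}$ shows
that the lower triangular matrix on the right has norm $\lesssim 1$.
\end{proof}

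\subsection{The simplex}
For $\tau \in \RR^{d+1}$, let $|\tau| = |\tau_0|+\cdots+|\tau_d|$.

\begin{thm}\label{thm:complex}
For each $\g>-1$ there is a constant $C$, depending only on $d$ and $\g$, such that
$$
   \|S_n^{\g+\ii\tau}f\|_\g \le Ce^{C|\tau|}\|f\|_\g, \qquad f \in \Pi, \quad n \ge 0, \quad \tau\in\RR^{d+1}.
$$
\end{thm}

\begin{proof}
Let $\ka = \g+\ii\tau$, $T = |\tau|$ and $\delta = \min\{1,\g_0+1,\ldots,\g_d+1\}$. The constants in $\asymp$ may now depend on
$d$ as well. We define polynomials $\Phi_\nu^\ka$, $\nu \in \NN_0^d$, by induction on $d$, starting from the constant $1$
when $d=0$. Write $\ka = (\ka',\ka_d)$, $\nu = (\nu',\nu_d)$, $k = |\nu'|$, and let
$$
  \Phi_\nu^\ka(x) := t^k\,\Phi_{\nu'}^{\ka'}(y)\,p_{\nu_d}^{\,2k+\sigma(\ka'),\,\ka_d}(t), \qquad
  t = 1-x_d, \quad y_i = x_i/t \quad (0 \le i<d),
$$
where $\sigma(\ka') = \ka_0+\cdots+\ka_{d-1}+d-1$. Then $\Phi_\nu^\ka \in \Pi_{|\nu|}$. For real $\ka$ this is the usual
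orthogonal basis \cite[Section 5.3]{DX}, so that $\CD_\ka\Phi_\nu^\ka = -\lambda_{|\nu|}^\ka\Phi_\nu^\ka$. Apart from its
normalizing factor, $\Phi_\nu^\ka$ is a polynomial in $\ka$. Hence the equation holds for complex $\ka$ too, and
$\Phi_\nu^\ka \in \CV_{|\nu|}^\ka$.

We claim that, for finite sums,
\begin{equation}\label{eq:riesz}
   \Big\|\sum_\nu\xi_\nu\Phi_\nu^\ka\Big\|_\g^2 \asymp \sum_\nu|\xi_\nu|^2 .
\end{equation}
We have $\varpi_\g(x)\,dx = t^{\sigma(\g')}(1-t)^{\g_d}\varpi_{\g'}(y)\,dy\,dt$. Applying the induction hypothesis in $y$ for
each fixed $t$, we see that the left hand side of \eqref{eq:riesz} is
$$
  \asymp \sum_{\nu'}\int_0^1\Big|\sum_{j}\xi_{(\nu',j)}\,p_j^{\,2|\nu'|+\sigma(\ka'),\,\ka_d}(t)\Big|^2
     t^{2|\nu'|+\sigma(\g')}(1-t)^{\g_d}\,dt .
$$
Since $\sigma(\g') \ge \delta-1$, Proposition \ref{prop:1d} applies to every term with the same constants. This proves
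\eqref{eq:riesz}.

In particular, the $\Phi_\nu^\ka$ are linearly independent, and those with $|\nu| \le n$ form a basis of $\Pi_n$. Thus $S_n^\ka$
deletes the terms with $|\nu|>n$ from $\sum\xi_\nu\Phi_\nu^\ka$, and the theorem follows from \eqref{eq:riesz}.
\end{proof}

\section{Approximation by $\CS_nf$ and the proof of Theorem \ref{thm:main}}\label{sect4}

For real $\eta>-1$ and $f \in \Pi$, define
$$
    \CS_n^\eta f := \pi^{-(d+1)/2}\int_{\RR^{d+1}}e^{-\tau\cdot\tau}S_n^{\eta+\ii\tau}f\,d\tau,
$$
so that $\CS_n = \CS_n^0$ is the operator \eqref{eq:Sn}. For $n \ge 0$ the integrand is defined, since $\sigma(\eta)>-1$, and
the integral converges by the polynomial growth noted in Section \ref{sect2}. As an average of projections onto $\Pi_n$,
the operator $\CS_n^\eta$ is itself a projection onto $\Pi_n$. The substitution $\tau \mapsto -\tau$ shows that it maps real
polynomials to real polynomials. By \eqref{eq:comm},
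\begin{equation}\label{eq:commS}
   \partial^\bm\CS_n^\eta f = \CS_{n-|\bm|}^{\eta+\wh\bm}\,\partial^\bm f .
\end{equation}

\begin{prop}\label{prop:bounded}
For all $\eta>-1$ and $\g>-1$ there is a constant $c$ such that $\|\CS_n^\eta f\|_\g \le c\|f\|_\g$ for all $n$ and all $f \in \Pi$.
\end{prop}

\begin{proof}
Fix $n \ge 0$ and $f$. The $\Pi_n$-valued function
$$
    G(\ka) := \exp\Big(\sum_{j=0}^d(\ka_j-\eta_j)^2\Big)S_n^\ka f
$$
is holomorphic for $\re\ka>-1$. Together with its derivatives, it decays like a Gaussian in $\operatorname{Im}\ka$, locally
uniformly in $\re\ka$. Let $I(\g) = \int G(\g+\ii\tau)\,d\tau$. By the Cauchy--Riemann equations,
$$
   \frac{\partial I}{\partial\g_j} = -\ii\int_{\RR^{d+1}}\frac{\partial}{\partial\tau_j}G(\g+\ii\tau)\,d\tau = 0 .
$$
Hence $I(\g) = I(\eta) = \pi^{(d+1)/2}\CS_n^\eta f$ for every $\g>-1$. By Theorem \ref{thm:complex},
$$
   \|\CS_n^\eta f\|_\g \le C e^{(\g-\eta)\cdot(\g-\eta)}\int_{\RR^{d+1}}e^{-\tau\cdot\tau+C|\tau|}\,d\tau\ \|f\|_\g,
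$$
and the constant does not depend on $n$ or $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:bounded}, $\CS_n^\eta$ extends by continuity to each $L^2(\varpi_\g)$. The extensions agree with one
another, since $\|\cdot\|_{\g'} \le \|\cdot\|_\g$ for $\g' \ge \g$. So $\CS_n^\eta$ is a projection of $\CL$ onto $\Pi_n$.

If $f$ and $\partial^\bm f$ are in $\CL$, then both belong to $L^2(\varpi_{\g'})$ for some $\g' \ge 0$. By Lemma \ref{lem:dense},
\eqref{eq:commS} holds for such $f$. Therefore, for every $q \in \Pi_{n-|\bm|}$,
$$
   \partial^\bm f-\partial^\bm\CS_nf = (\partial^\bm f-q) - \CS_{n-|\bm|}^{\wh\bm}(\partial^\bm f-q).
$$
Proposition \ref{prop:bounded} with $\eta=\wh\bm$ gives the upper bound in \eqref{eq:main}. The lower bound holds because
$\partial^\bm\CS_nf \in \Pi_{n-|\bm|}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
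Let $f \in \Pi$ and $|\bk| \le s$. By Theorem \ref{thm:main} and Lemma \ref{lem:Jackson},
$$
  \|\partial^\bk(f-\CS_nf)\| \le c\,E_{n-|\bk|}(\partial^\bk f)_0
    \le c\,n^{|\bk|-r}\sum_{|\bj| = r-|\bk|}E_{n-r}(\partial^{\bk+\bj}f)_{\wh\bj}.
$$
Each component of $\wh\bk$ is at most $s$. So, with $\bm=\bk+\bj$,
\begin{equation}\label{eq:weights}
   \wh\bj \ge (\wh\bm-s)_+, \qquad\text{and hence}\qquad \varpi_{\wh\bj} \le \varpi_{(\wh\bm-s)_+}.
\end{equation}
This proves \eqref{eq:cor} for polynomials. Taking $n=r$ and $k=s$, we get $\|f\|_{W_2^s} \le c\|f\|_{\CW^{r,s}}$. By Lemma
\ref{lem:dense}, polynomials are dense in $\CW^{r,s}$, so the embedding and \eqref{eq:cor} hold in general. For $r=s$ we have
$(\wh\bm-s)_+=0$. Expanding $\partial^\bm$ in ordinary derivatives then gives \eqref{eq:analog}.
\end{proof}

\section{Sobolev orthogonality with parameter $-s$ and the proof of Theorem \ref{thm:Xu}}\label{sect5}

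Let $s \ge 1$ and $r \ge sd$. Put
$$
   \CM := \{\bm: |\bm| = r,\ \wh\bm \ge s\}, \qquad [g] := \sum_{\bm\in\CM}\|\partial^\bm g\|_{\wh\bm-s}.
$$
The derivatives indexed by $\CM$ are those that carry the parameter $-s$ to a nonnegative one. They control all the
others of the same order.

\begin{lem}\label{lem:cover}
If $g \in L^2$ and $[g]<\infty$, then $\|\partial^\bl g\|_{(\wh\bl-s)_+} \le c\,[g]$ whenever $|\bl| = r$. In particular,
$[g]=0$ only if $g \in \Pi_{r-1}$.
\end{lem}

\begin{proof}
The sets $\{x_i \ge 1/(d+1)\}$ cover $\triangle$, and the statement is invariant under permutations of $x_0,\ldots,x_d$. So it is
enough to bound the integral over $\{x_0 \ge 1/(d+1)\}$, where powers of $x_0$ can be ignored. For this we show that
$\partial^\bl$ is a linear combination of operators $\partial^\bm$ with
\begin{equation}\label{eq:cover}
   \bm \in \CM \qquad\text{and}\qquad \wh m_i-s \le (\wh l_i-s)_+, \quad 1 \le i \le d .
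\end{equation}

First expand $\partial^\bl$ in ordinary derivatives $\partial^\a$. Those that occur have $|\a|=r$ and $\a_i \le \wh l_i$ for
$1 \le i \le d$. Fix such an $\a$. Since $|\a| \ge sd$,
$$
    \sum_{i=1}^d(s-\a_i)_+ \le \sum_{j=1}^d(\a_j-s)_+ .
$$
We can therefore assign to each $i$ with $\a_i<s$ exactly $s-\a_i$ of the factors of $\partial^\a$, using no factor twice and
using at most $(\a_j-s)_+$ of the factors $\partial_j$ for each $j$. Replace each factor $\partial_j$ that is assigned to $i$ by
$(\partial_j-\partial_i)+\partial_i$, and expand.

Consider a resulting term $\pm\partial^\bm$. If $\a_i<s$, then each factor assigned to $i$ adds one to $\wh m_i$, so $\wh m_i=s$.
If $\a_j \ge s$, then at least $s$ factors $\partial_j = \partial_{j,0}$ are untouched, so $s \le \wh m_j \le \a_j$. There is at least
one such $j$, and its untouched factors give $\wh m_0 \ge s$. This proves \eqref{eq:cover}.
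\end{proof}

Applying the lemma to $f-\CS_nf$ and using Theorem \ref{thm:main}, we obtain
\begin{equation}\label{eq:equiv}
   \sum_{\bm\in\CM}E_{n-r}(\partial^\bm f)_{\wh\bm-s} \le \CE_n^{r,s}(f)
      \le c\sum_{\bm\in\CM}E_{n-r}(\partial^\bm f)_{\wh\bm-s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Xu}]
Let $f \in \Pi$ and $g_n = f-S_n^{-s}f$. For $\bm\in\CM$, the operator $S_{n-r}^{\wh\bm-s}$ is an orthogonal projection. So
\eqref{eq:comm} gives $\|\partial^\bm g_n\|_{\wh\bm-s} = E_{n-r}(\partial^\bm f)_{\wh\bm-s}$, and
\begin{equation}\label{eq:gn}
    [g_n] \le \CE_n^{r,s}(f).
\end{equation}

Assume first that $n \ge n_1 := (d+1)s+r$, and put $n' = n-(d+1)s$. Let $|\bk| \le s$ and $\nu = s-\wh\bk$, so that $\nu \ge 0$ and
$|\nu| = (d+1)s-2|\bk|$. By \eqref{eq:comm}, $\partial^\bk g_n$ is a sum of elements of the spaces $\CV_{m-|\bk|}^{-\nu}$ with $m>n$.
By Lemma \ref{lem:quasi}, it is orthogonal to $\Pi_{n'}$ in $L^2$. Lemma \ref{lem:Jackson}, \eqref{eq:weights} and Lemma
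\ref{lem:cover} now give
$$
  \|\partial^\bk g_n\| = E_{n'}(\partial^\bk g_n)_0
   \le c\,n^{|\bk|-r}\sum_{|\bj| = r-|\bk|}\|\partial^{\bk+\bj}g_n\|_{\wh\bj} \le c\,n^{|\bk|-r}[g_n].
$$
With \eqref{eq:gn}, this is \eqref{eq:thmXu}.

If $n<n_1$, then $g_n-g_{n_1}$ lies in the finite dimensional space $\bigoplus_{n<m\le n_1}\CV_m^{-s}$. This space meets $\Pi_{r-1}$
only in $0$, so $[\,\cdot\,]$ is a norm on it. Hence $\|g_n-g_{n_1}\|_{W_2^s} \le c\,[g_n-g_{n_1}] \le c\,\CE_n^{r,s}(f)$, and
\eqref{eq:thmXu} follows from the case $n=n_1$.

The estimate shows that $S_n^{-s}$ is continuous on $\Pi$ in the norm of $\CW^{r,s}$. By Lemma \ref{lem:dense}, the operator and the
estimate extend to $\CW^{r,s}$.

It remains to identify the expansion. If $\la f,f\ra_{r,s}=0$, then $f \in \Pi_{r-1}$ by Lemma \ref{lem:cover}, and $f=0$ by the second
sum in \eqref{eq:ipd}. So \eqref{eq:ipd} is an inner product. Let $m \ge n_1$, $P \in \CV_m^{-s}$ and $q \in \Pi_{m-1}$. The first sum in
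$\la P,q\ra_{r,s}$ vanishes since $\partial^\bm P \in \CV_{m-r}^{\wh\bm-s}$, and the second vanishes by Lemma \ref{lem:quasi}. Thus, for
$n \ge n_1-1$, the kernel of $S_n^{-s}$ in $\Pi$ is orthogonal to $\Pi_n$. So $S_n^{-s}$ is the orthogonal projection onto $\Pi_n$, first on
$\Pi$ and then, by continuity, on $\CW^{r,s}$.
\end{proof}

The extra smoothness is forced by the operator $S_n^{-s}$ itself.

\begin{prop}\label{prop:sharp}
Let $s \ge 1$, $n \ge (d+1)s-d$ and $0 \le r \le sd-d/2$. Then $S_n^{-s}$ is not bounded from $(\Pi,\|\cdot\|_{W_2^r})$ to $L^2$.
For $d=2$ this applies to every integer $r<2s$.
\end{prop}

\begin{proof}
Let $\partial^\bk = (\partial_1\cdots\partial_d)^{s-1}$ and $P \in \CV_m^{-s}$ with $m>n$. Then $g = \partial^\bk P$ lies in
$\CV_{m'}^\ka$, where $m' = m-|\bk|>0$ and $\ka_1=\cdots=\ka_d=-1$. Hence
$$
   -\lambda_{m'}^\ka\, g(0) = \CD_\ka g(0) = \sum_{i=1}^d(\ka_i+1)\partial_ig(0) = 0 .
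$$
Since $\sigma(\ka)>-m'$, we have $\lambda_{m'}^\ka \ne 0$, and so $g(0)=0$. It follows that
$\partial^\bk S_n^{-s}f(0) = \partial^\bk f(0)$ for all $f \in \Pi$. But evaluation of a derivative of order $d(s-1)$ at a point is
unbounded in the $W_2^r$ norm when $r \le d(s-1)+d/2$.
\end{proof}

\section{Orthogonal expansions in $W_2^s$ and the proofs of Theorems \ref{thm:restr} and \ref{thm:no}}\label{sect6}

All functions in this section are real valued.

\subsection{An expansion that needs only $s$ derivatives}
Give $H^s(\RR^d)$ the inner product $(F,G)_s = \la(1-\Delta)^sF,G\ra$. Stein's extension operator maps $W_2^k$ boundedly into
$H^k(\RR^d)$ for every $k$ \cite[Chapter VI]{St2}. For $f \in W_2^s$, let $\widetilde f$ be its extension of least norm in
$H^s(\RR^d)$, that is, the extension orthogonal to all functions that vanish on $\triangle$. Then
$$
    \la f,g\ra_{H^s} := (\widetilde f,\widetilde g)_s
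$$
is an inner product on $W_2^s$, equivalent to the usual one.

\begin{proof}[Proof of Theorem \ref{thm:restr}]
Let $Q_n$ be the orthogonal projection onto $\Pi_n$ for this inner product, and let $g = f-Q_nf$. By Corollary \ref{cor:main},
$$
    \|g\|_{W_2^s} \le c\,\|f-\CS_nf\|_{W_2^s} \le c\,n^{s-r}\CE_n^{r,s}(f).
$$
Extend $g$ by zero, let $U = (1-\Delta)^{-s}g \in H^{2s}(\RR^d)$, and let $u = U|_\triangle$. Then $(F,U)_s = \int_\triangle Fg$ for every
$F \in H^s(\RR^d)$. Hence $U = \widetilde u$ and $\la g,u\ra_{H^s} = \|g\|^2$. For $n \ge 2s$, Corollary \ref{cor:main} gives
$$
   \|g\|^2 = \la g,u-\CS_nu\ra_{H^s} \le c\,n^{-s}\|g\|_{W_2^s}\|u\|_{W_2^{2s}} \le c\,n^{-s}\|g\|_{W_2^s}\|g\|.
$$
So $\|g\| \le c\,n^{-s}\|g\|_{W_2^s}$, which is trivial for $n<2s$. The cases $0<k<s$ follow from the standard inequality
$\|g\|_{W_2^k} \le c\,\|g\|^{1-k/s}\|g\|_{W_2^s}^{k/s}$.
\end{proof}

\subsection{No expansion is stable in both $L^2$ and $W_2^1$}
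Let $x^*$ be the barycenter and $\mathbf n$ the outer unit normal, so that $(x-x^*)\cdot\mathbf n \ge c>0$ on $\partial\triangle$. For
$g \in \Pi$, the divergence theorem gives
\begin{equation}\label{eq:rellich}
   \int_{\partial\triangle}g^2\,(x-x^*)\cdot\mathbf n = d\,\|g\|^2+2\la(x-x^*)\cdot\nabla g,g\ra_0 .
\end{equation}
The second part of the next lemma is the known sharpness of the Markov inequality (cf.\ \cite{FS}). We include the short proof.

\begin{lem}\label{lem:markov}
\textup{(i)} If $m \ge 1$ and $u \in \Pi_m$, then $E_{m-2}(\partial_iu)_0 \le c\,m\|u\|$ for $1 \le i \le d$.

\textup{(ii)} For each $N \ge 1$ there is a nonzero $P \in \Pi_{N-1}$ with $\|P\|_{W_2^1} \ge cN^2\|P\|$.
\end{lem}

\begin{proof}
(i) If $g \in \CV_m^0$, then $(x-x^*)\cdot\nabla g-mg \in \Pi_{m-1}$, and \eqref{eq:rellich} gives
$\int_{\partial\triangle}g^2 \le c(2m+d)\|g\|^2$. Replacing $u$ by its component in $\CV_m^0$ does not change $E_{m-2}(\partial_iu)_0$ and
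does not increase $\|u\|$. So we may assume that $u \in \CV_m^0$. Let $v$ be the component of $\partial_iu$ in $\CV_{m-1}^0$. Then
$\|v\| = E_{m-2}(\partial_iu)_0$. Since $\la u,\partial_iv\ra_0=0$,
$$
    \|v\|^2 = \la\partial_iu,v\ra_0 = \int_{\partial\triangle}uv\,\mathbf n_i \le c\,m\|u\|\,\|v\| .
$$

(ii) Let $P = \sum_{m<N}(2m+d)P_m^{(0,d-1)}(1-2x_1)$ and $\Lambda = \sum_{m<N}(2m+d) \ge N^2$. Then $\|P\|^2 = \Lambda/(d-1)!$, and
$P=\Lambda$ on the face $x_1=0$. By \eqref{eq:rellich}, $\Lambda^2 \le c\|P\|\,\|P\|_{W_2^1}$. Hence $\|P\|_{W_2^1} \ge c\Lambda\|P\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Suppose that the norms of all $Q_n$ are at most $K$ in both $L^2$ and $W_2^1$. Let $N=2^J$, take $P$ from Lemma \ref{lem:markov}(ii), and write
$$
    P = \sum_{m<N}u_m, \qquad u_m = (Q_m-Q_{m-1})P, \quad Q_{-1}=0 .
$$
Then $\|u_m\| \le 2K\|P\|$. For $m \ge 1$ we have $Q_{m-1}u_m=0$, so that
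$$
    u_m = (I-Q_{m-1})(u_m-\CS_{m-1}u_m).
$$
By Theorem \ref{thm:main} and Lemma \ref{lem:markov}(i),
\begin{equation}\label{eq:um}
   \|u_m\|_{W_2^1} \le c\Big(\|u_m\|+\sum_{i=1}^dE_{m-2}(\partial_iu_m)_0\Big) \le c\,(m+1)\|P\|.
\end{equation}
The bound is also true for the constant $u_0$.

If $g \in \Pi_l$ and $Q_lh=0$, then $\|g\|_{W_2^1} \le K\|g+th\|_{W_2^1}$ for all real $t$. So the cosine of the angle between $g$ and $h$ in
$W_2^1$ is at most $\vartheta = \sqrt{1-K^{-2}}<1$, and
$$
    \|g+h\|_{W_2^1}^2 \le (1+\vartheta)\big(\|g\|_{W_2^1}^2+\|h\|_{W_2^1}^2\big).
$$
This applies to the sums of the $u_m$ over two consecutive blocks of indices. Halving $J$ times and using \eqref{eq:um}, we get
$$
   \|P\|_{W_2^1}^2 \le (1+\vartheta)^J\sum_{m<N}\|u_m\|_{W_2^1}^2 \le c\Big(\frac{1+\vartheta}2\Big)^JN^4\|P\|^2 .
$$
For large $J$ this contradicts the choice of $P$.

Finally, the partial sum operators of any inner product on $\Pi$ satisfy $Q_nQ_m=Q_n$ for $n \le m$. If they satisfied \eqref{eq:main} for
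$\g=0$ and $|\bm| \le 1$, they would be uniformly bounded in both norms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AX} R. Akta\c{s} and Y. Xu, Sobolev orthogonal polynomials on a simplex,
\emph{Int. Math. Res. Not.} (2013), 3087--3131.

\bibitem{BS} D. Braess and C. Schwab, Approximation on simplices with respect to weighted Sobolev norms,
\emph{J. Approx. Theory} \textbf{103} (2000), 329--337.

\bibitem{CQ} C. Canuto and A. Quarteroni, Approximation results for orthogonal polynomials in Sobolev spaces,
\emph{Math. Comp.} \textbf{38} (1982), 67--86.

\bibitem{DX} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed.,
Cambridge Univ. Press, 2014.

\bibitem{FKX} H. Feng, C. Krattenthaler and Y. Xu, Best polynomial approximation on the triangle,
\emph{J. Approx. Theory} \textbf{241} (2019), 63--78.

\bibitem{F} L. E. Figueroa, Weighted Sobolev orthogonal polynomials and approximation in the ball, arXiv:2308.05469.

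\bibitem{FS} L. E. Figueroa and B. Sandoval-Le\'on, Jacobi-weighted $L^2$ Markov inequality on the simplex,
arXiv:2611.35982.

\bibitem{GG} V. I. Gurarii and N. I. Gurarii, Bases in uniformly convex and uniformly smooth Banach spaces,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{35} (1971), 210--215.

\bibitem{J} R. C. James, Super-reflexive spaces with bases, \emph{Pacific J. Math.} \textbf{41} (1972), 409--419.

\bibitem{K} Y. Kanjin, A transplantation theorem for Laguerre series, \emph{T\^ohoku Math. J.} \textbf{43} (1991), 537--555.

\bibitem{LS} H. Li and J. Shen, Optimal error estimates in Jacobi-weighted Sobolev spaces for polynomial approximations
on the triangle, \emph{Math. Comp.} \textbf{79} (2010), 1621--1646.

\bibitem{LX} H. Li and Y. Xu, Spectral approximation on the unit ball, \emph{SIAM J. Numer. Anal.} \textbf{52} (2014), 2647--2675.

\bibitem{MR} J. M. Melenk and C. Rojik, On commuting $p$-version projection-based interpolation on tetrahedra,
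\emph{Math. Comp.} \textbf{89} (2020), 45--87.

\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.

\bibitem{St1} E. M. Stein, Interpolation of linear operators, \emph{Trans. Amer. Math. Soc.} \textbf{83} (1956), 482--492.

\bibitem{St2} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{TWO} A. Townsend, M. Webb and S. Olver, Fast polynomial transforms based on Toeplitz and Hankel matrices,
\emph{Math. Comp.} \textbf{87} (2018), 1913--1934.

\bibitem{X17} Y. Xu, Approximation and orthogonality in Sobolev spaces on a triangle,
\emph{Constr. Approx.} \textbf{46} (2017), 349--434; arXiv:1604.07846.

\bibitem{X18} Y. Xu, Approximation by polynomials in Sobolev spaces with Jacobi weight,
\emph{J. Fourier Anal. Appl.} \textbf{24} (2018), 1438--1459.

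\end{thebibliography}

\end{document}
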